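\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,bm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cJ}{\mathcal J}
\newcommand{\bu}{\mathbf u}
\newcommand{\bw}{\mathbf w}
\newcommand{\bz}{\mathbf z}
\newcommand{\bb}{\mathbf b}
\newcommand{\bn}{\mathbf n}
\newcommand{\bff}{\mathbf f}
\newcommand{\bphi}{\bm\varphi}
\newcommand{\nx}{\nabla_{\mathbf x}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\dx}{\,\mathrm d\mathbf x}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
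\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Transport noise prevents self-intersection for all times]{Transport noise prevents self-intersection for all times in 3D fluid-structure interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35R60; 60H15; 74F10; 76D05}
\keywords{Fluid-structure interaction, transport noise, no-contact, added mass, maximum principle}

\begin{abstract}
We study a three-dimensional viscous incompressible fluid bounded by a linearly elastic plate or shell, with Stratonovich transport noise in the structure equation. The structure need not be damped, and the data only have finite energy. For plates and spherical shells we show that a finite-dimensional, energy-conserving noise of large intensity $\gamma$ excludes self-intersection on the whole half-line $[0,\infty)$, with probability at least $1-Ce^{-c\gamma}$. The reason is that the displacement follows the heat flow on the time scale $\gamma$, uniformly in time, and inherits its maximum principle. For a general shell this gives a sharp criterion on the initial shape. On a bounded time interval every elliptic solenoidal noise of large intensity suffices, in any geometry and in two or three dimensions. The It\^o correction of the noise contains the added mass of the fluid, and we construct martingale solutions with this correction.
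\end{abstract}

\maketitle

\section{Introduction}

A viscous incompressible fluid fills a domain $\cO_\eta$ of dimension $d\in\{2,3\}$ which is bounded by a thin elastic structure. The structure is displaced by $\eta$ along the normal of a reference surface $\Gamma$ and obeys
\begin{equation}\label{eq:det}
\partial_t^2\eta-\nu\Delta\partial_t\eta+\Delta^2\eta=g-g_\eta .
\end{equation}
Here $g$ is a given load, $-g_\eta$ is the force exerted by the fluid, and $\nu\ge0$. We call the structure a \emph{plate} if $\Gamma$ is the flat lid of a fluid layer, and a \emph{shell} if $\Gamma$ is a closed curved surface. As in \cite{BM,BMM}, the lower order terms of Koiter's energy are omitted. Weak solutions have been constructed up to the time at which the structure meets itself or the bottom of the layer \cite{LR,MS}. Whether this ever happens is therefore a basic question about the model.

For plates and $d=2$ it does not happen. This was proved by Grandmont and Hillairet \cite{GH} for $\nu>0$ and by Liu \cite{Liu} for $\nu=0$. For plates and $d=3$, Bukal, Kukavica, Li and Muha exclude contact under additional regularity assumptions on the solution \cite{BKLM1}, or under a bound on the initial energy in terms of the mean height \cite{BKLM2}.

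\subsection{Stochastic fluid-structure interaction}
Breit, Mensah and Moyo \cite{BMM} added transport noise to \eqref{eq:det}. With $v=\partial_t\eta$, solenoidal vector fields $\sigma_k$ on $\Gamma$ and independent Brownian motions $W_k$, the structure equation becomes
\begin{equation}\label{eq:sto}
\dd v+(\Delta^2\eta-\nu\Delta v+g_\eta-g)\dd t=\sqrt{2\gamma}\sum_{k}\sigma_k\cdot\nabla v\circ\dd W_k .
\end{equation}
This noise neither adds nor removes energy. Recently Breit and Mensah \cite{BM} showed that transport noise can delay self-intersection. They take $d=2$, a damped shell, regular data and a finite time $T$, and construct a non-solenoidal noise for which there is no self-intersection before $T$ with high probability. Their proof passes to a deterministic scaling limit and uses global strong solutions and weak-strong uniqueness for the limit system, so it is tied to $d=2$. It keeps the shell within a distance of order $\sqrt{T/\gamma}$ of its initial position, so the intensity has to grow with $T$. The question which motivates \cite{BM}, whether self-intersection can be excluded in the long run, is left open there.

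There is also a difficulty with the meaning of \eqref{eq:sto}. In \cite{BM,BMM} the It\^o correction is computed by treating $g_\eta\dd t$ as a term of finite variation. But an incompressible fluid reacts instantly to an acceleration of its boundary, so the pressure has a martingale part. The correction for \eqref{eq:sto} therefore contains a non-local operator on the moving domain, which expresses the added mass of the fluid (Section \ref{sec:strat}). Leaving it out gives a meaningful It\^o model with additional dissipation. We treat both models.

\subsection{The main result}
The following is a special case of Theorems \ref{thm:ex} and \ref{thm:main} and Corollary \ref{cor:main}.

\begin{theorem}
Let $d=3$ and $\nu\ge0$, let the structure be a periodic plate or a spherical shell, and let the initial data be admissible and of finite energy. There are $c,C>0$ such that for every sufficiently large $\gamma$ there are at most six smooth solenoidal fields $\sigma_k$ with the following property. The system with structure equation \eqref{eq:sto} has a weak martingale solution, and every such solution, with probability at least $1-Ce^{-c\gamma}$, is defined on $[0,\infty)$, stays uniformly away from self-intersection and contact, and has a displacement that converges to a constant as $t\to\infty$.
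\end{theorem}

The shell is not held in place. On the time scale $\mu=\gamma+\nu$ it moves by an amount of order one, and we determine this motion. The noise creates an effective friction $-\mu\Delta\partial_t\eta$ which balances the bending force $\Delta^2\eta$. After cancelling one Laplacian, what remains is the heat equation. We prove that
\[
\eta(t)\approx e^{t\Delta/\mu}\eta_0+\text{const}\qquad\text{uniformly on }[0,\infty)\times\Gamma ,
\]
where the constant is fixed by conservation of volume. In this sense the noise gives a maximum principle to a fourth order equation. For a general shell, the displacement remains admissible for large $\mu$ exactly when this explicit flow does. The case $\gamma=0$ is included and is deterministic: a plate with large damping $\nu$ above a three-dimensional fluid never touches the bottom.

On a bounded time interval neither the geometry nor the structure of the noise matters. Theorem \ref{thm:fin} shows that any fixed solenoidal fields which span the tangent spaces prevent self-intersection for large $\gamma$. For $d=2$ one constant field thus gives the conclusion of \cite{BM}, without damping, for finite energy data, and with an exponentially small exceptional probability.

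We do not decide whether the deterministic system with a fixed $\nu$ can reach self-intersection. For $d=2$, our result on the half-line covers only the It\^o model.

\subsection{Regularisation by noise: context and method}
That small-scale transport noise produces an effective viscosity is due to Galeati \cite{Ga}. Flandoli and Luo \cite{FL} used it to delay blow-up, and \cite{FGL} obtained rates from the mild formulation. For noise acting on the velocity of a wave or shell equation, the resulting damping is studied in \cite{LL,MN}. Martingale pressures and projected It\^o corrections are familiar for the Navier--Stokes equations \cite{MR,FL}, and the added mass operator is classical \cite{CGN}.

Our argument uses no limit system for the fluid, which is why three dimensions cause no problem. We shift each mode of the displacement by the total momentum divided by the friction, as in the Smoluchowski--Kramers approximation \cite{CF}. The shifted mode solves a linear equation. All its error terms, and the quadratic variation of its martingale part, are controlled by the viscous dissipation of the fluid, which is integrable over $[0,\infty)$. The added mass has to be estimated on domains that are not Lipschitz. For this we use a Rellich identity with a transversal field, in the manner of Agrawal and Alazard \cite{AA}.

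\section{Deterministic framework}

\subsection{Conventions}
Throughout, $\Gamma$ is a closed connected Riemannian manifold of dimension $d-1$, with volume element $\mathrm dy$, gradient $\nabla$ and Laplacian $\Delta$. We write $H^s=W^{s,2}(\Gamma)$. The functions $e_j$, $j\ge0$, form an orthonormal basis with $-\Delta e_j=\lambda_je_j$ and $0=\lambda_0<\lambda_1\le\dots$. The symbols $\|\cdot\|$ and $\la\cdot,\cdot\ra$ denote $L^2$ norms and pairings, and $\osc=\max-\min$. A fluid velocity and its gradient $\nx\bu$ are each extended by zero outside the fluid domain.

\subsection{Geometric setup}
We treat two situations together.
\begin{itemize}
\item \textbf{Shells.} $\cO\subset\R^d$ is a smooth bounded domain and $\bphi:\Gamma\to\partial\cO$ is a diffeomorphism. The metric of $\Gamma$ may be the induced one or, as in \cite{BM,BMM}, a flat one.
\item \textbf{Plates.} $\Gamma=(\R/2\pi\mathbb Z)^{d-1}$, $\cO=\Gamma\times(-1,0)$ and $\bphi(y)=(y,0)$. The bottom $\Gamma\times\{-1\}$ is a rigid no-slip wall.
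\end{itemize}
Let $\bn$ be the outer unit normal and $\Lambda(y,s)=\bphi(y)+s\bn(y)$. Fix $a<0<b\le\infty$ such that $\Lambda$ is a diffeomorphism of $\Gamma\times(a,b)$ onto its image and $\Lambda(\Gamma\times(a,0))\subset\cO$. Let $J(y,s)>0$ be its Jacobian. For plates we take $(a,b)=(-1,\infty)$, and for a ball of radius $\varrho$ we take $(a,b)=(-\varrho,\infty)$. For a general shell one may take the interval $(-L,L)$ of \cite{BM}.

A continuous $\eta$ is \emph{admissible} if $a<\eta<b$. Then $\bphi_\eta(y)=\Lambda(y,\eta(y))$ has no self-intersection and avoids the bottom. It bounds a domain $\cO_\eta$. We put
\[
J_\eta(y)=J(y,\eta(y)),\qquad \Vol(\eta)=|\cO_\eta|=|\cO|+\int_\Gamma\int_0^{\eta(y)}J(y,s)\dd s\dd y .
\]
The volume is strictly increasing in $\eta$. Hence
\begin{equation}\label{eq:vol}
\|\eta-\zeta\|_{L^\infty}\le\osc(\eta-\zeta)\qquad\text{if }\Vol(\eta)=\Vol(\zeta),
\end{equation}
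because $\eta-\zeta$ then vanishes somewhere.

Fix an arbitrary compact interval $K=[a',b']\subset(a,b)$ with $a'<0<b'$. Choose $a_0\in(a,a')$ and $b_0\in(b',b)$, and let $D=\cO_{b_0}$. For $R>0$ set
\[
\cK=\{\eta\in H^2:\ \eta(\Gamma)\subset K,\ \|\Delta\eta\|\le R\}.
\]
This set is compact in $C(\Gamma)$, and on it uniform convergence implies convergence in $W^{1,r}$ for all $r<\infty$. Its smooth elements are dense, since $e^{\delta\Delta}\cK\subset\cK$. Constants in $\lesssim$ may depend on the geometry, on $K$ and on $R$.

Let $Y=\beta(s)\bn(y)$, where $\beta\in C_c^\infty(a_0,b_0)$ equals $1$ near $K$. Define $\Psi_\eta(\mathbf x)$ by following the flow of $Y$ for the time $\eta(y)$ if $\mathbf x=\Lambda(y,s)$, and as $\mathbf x$ elsewhere. Then $\Psi_\eta^{-1}=\Psi_{-\eta}$, $\Psi_\eta(\cO)=\cO_\eta$ and $\Psi_\eta\circ\bphi=\bphi_\eta$. For $\eta\in\cK$ the Jacobian of $\Psi_\eta$ is bounded above and below, and $|\nx\Psi_\eta|\lesssim1+|\nabla\eta|$. The chain rule and H\"older's inequality give
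\begin{equation}\label{eq:pull}
\|\bu\circ\Psi_\eta\|_{W^{1,r}(\cO)}\lesssim_r\|\bu\|_{W^{1,2}(\cO_\eta)},\qquad 1<r<2 .
\end{equation}
As in \cite{LR}, this defines the trace $\bu\circ\bphi_\eta$. We write $\mathfrak H=L^2(D;\R^d)\times L^2(\Gamma)$.

\begin{lemma}\label{lem:trace}
Let $\eta\in\cK$ and $\bu\in W^{1,2}(\cO_\eta)$ with $\bu\circ\bphi_\eta=v\bn$, and with $\bu=0$ on the bottom in the case of a plate. Then
\[
\|(\bu,v)\|_{\mathfrak H}\le C_K\|\nx\bu\|,\qquad \|\bu\|_{L^4}+\|v\|_{H^{3/7}}\lesssim\|\nx\bu\| ,
\]
where $C_K$ does not depend on $R$. The set of all such pairs $(\bu,v)$, with $\eta\in\cK$ arbitrary and $\|\nx\bu\|\le1$, is relatively compact in $\mathfrak H$.
\end{lemma}

\begin{proof}
Let $\mathbf c$ be the mean of $\bu$ over the smooth connected domain $\cO_{a_0}$. Apply the Poincar\'e and trace inequalities there, and integrate along the segments $\Lambda(y,(a_0,\eta(y)))$. This gives $\|\bu-\mathbf c\|_{L^2(\cO_\eta)}+\|v\bn-\mathbf c\|\le C\|\nx\bu\|$ with $C$ independent of $R$. For a shell, the $L^2$ norm of the tangential part $\mathbf c-(\mathbf c\cdot\bn)\bn$ is a norm on $\R^d$. For a plate, the trace of $\bu-\mathbf c$ on the bottom is $-\mathbf c$. In both cases $|\mathbf c|\le C\|\nx\bu\|$, and the first estimate follows.

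The second estimate follows from \eqref{eq:pull}, since $W^{1,r}(\cO)\subset L^4$ and $W^{1-1/r,r}(\Gamma)\subset H^{3/7}$ for $r$ close to $2$. For the last claim, the functions $v$ and $\bu\circ\Psi_\eta$ lie in compact subsets of $L^2$, and composition with $\Psi_{-\eta}$ is strongly continuous on $L^2$ as a function of $\eta\in\cK$.
\end{proof}

\subsection{Extension in moving domains}
We use an explicit variant of the solenoidal extensions in \cite{LR,MS}. Let $\chi$ be smooth, with $\chi=0$ near $(-\infty,a_0]$ and $\chi=1$ near $[a',\infty)$. If $\xi\in L^2(\Gamma)$ has mean zero, the field $(-\chi'\nabla\Delta^{-1}\xi,\chi\xi)$ is solenoidal on $\Gamma\times(a,b)$. Its Piola transform $\mathscr E\xi$, given by
\[
(\mathscr E\xi)\circ\Lambda=J^{-1}\big(\chi\,\xi\,\bn-\chi'\,D_y\Lambda[\nabla\Delta^{-1}\xi]\big)
\]
and by zero in $\cO_{a_0}$, is solenoidal in $D$. The operator $\mathscr E$ is bounded from $W^{k,r}(\Gamma)$ to $W^{k,r}(D)$ for $k\ge0$ and $1<r<\infty$. For $\phi\in L^2(\Gamma)$ we define
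\[
\phi^\eta=\phi-\frac{\int_\Gamma J_\eta\phi\dd y}{\int_\Gamma J_\eta\dd y},\qquad
\mathscr F^\eta\phi=\mathscr E(J_\eta\phi^\eta),\qquad
\Phi^\eta\phi=(\mathbf 1_{\cO_\eta}\mathscr F^\eta\phi,\ \phi^\eta).
\]
For smooth $\phi$ we have $(\mathscr F^\eta\phi)\circ\bphi_\eta=\phi^\eta\bn$, and $\eta\mapsto\mathscr F^\eta\phi$ is continuous from $\cK$ to $W^{1,4}(D)$. Along a path in $\cK$ with $\partial_t\eta=v\in L^2(\Gamma)$,
\begin{equation}\label{eq:ext}
\|\mathscr F^\eta\phi\|_{W^{1,4}}\lesssim\|\phi\|_{C^1},\qquad
\|\partial_t\mathscr F^\eta\phi\|+\|\partial_t\phi^\eta\|\lesssim\|\phi\|_{L^\infty}\|v\| .
\end{equation}
Both time derivatives are continuous functions of $(\eta,v)\in\cK\times L^2(\Gamma)$ with values in $L^2$.

\subsection{The added mass}
Let $H_\eta$ be the closed subspace of all $(\bu,v)\in\mathfrak H$ such that $\bu=0$ outside $\cO_\eta$ and
\begin{equation}\label{eq:H}
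\int_{\cO_\eta}\bu\cdot\nx q\dx=\int_\Gamma v\,(q\circ\bphi_\eta)\,J_\eta\dd y\qquad\text{for all }q\in C^\infty(\overline D).
\end{equation}
This expresses incompressibility and the matching of normal velocities. We have $\Phi^\eta\phi\in H_\eta$, by Gauss' theorem for smooth $\eta,\phi$ and by continuity in general. Directly from \eqref{eq:H},
\begin{equation}\label{eq:closed}
\eta_n\to\eta\text{ in }\cK,\quad U_n\in H_{\eta_n},\quad U_n\rightharpoonup U\qquad\Longrightarrow\qquad U\in H_\eta .
\end{equation}
Let $P_\eta$ be the orthogonal projection of $\mathfrak H$ onto $H_\eta$. Fix a countable family $(\bw_l)$ of solenoidal fields in $C_c^\infty(D)$ with the following property: for every open $G\subset D$, each solenoidal field in $C^\infty_c(G)$ is a $C^1$ limit of members supported in one compact subset of $G$.

\begin{lemma}\label{lem:dense}
Let $\eta\in\cK$.
\begin{itemize}
\item[(a)] The pairs $\Phi^\eta e_j$, $j\ge1$, and $(\bw_l,0)$ with $\supp\bw_l\subset\cO_\eta$ span a dense subspace of $H_\eta$.
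\item[(b)] Let $\eta_n\to\eta$ in $\cK$. Let $X_n\subset H_{\eta_n}$ be closed subspaces such that each pair in \textup{(a)} is a strong limit of elements of $X_n$. Then the orthogonal projections onto $X_n$ converge strongly to $P_\eta$. In particular, $P_{\eta_n}\to P_\eta$ strongly.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $(\bu,v)\in H_\eta$. Taking $q=1$ gives $v^\eta=v$. Since $\Phi^\eta$ is bounded on $L^2$ and vanishes on constants, $\Phi^\eta v$ lies in the closed span. The remainder is a pair $(\bz,0)\in H_\eta$, so the zero extension of $\bz$ is solenoidal in the whole space. Consider the flow of $-Y$; for a plate, add a field which points upwards near the bottom. For small positive times this flow maps $\overline{\cO_\eta}$ into $\cO_\eta$. The corresponding Piola transforms of $\bz$ are solenoidal, have compact support in $\cO_\eta$, and converge to $\bz$ in $L^2$. It remains to mollify them.

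(b) Let $F\in\mathfrak H$ and let $F_n$ be its projection onto $X_n$. A weak limit point $F'$ of $(F_n)$ lies in $H_\eta$ by \eqref{eq:closed}, and $F-F'$ is orthogonal to the pairs in (a). So $F'=P_\eta F$. Finally, $\|F_n\|^2=\la F_n,F\ra\to\|P_\eta F\|^2$.
\end{proof}

For $h\in L^2(\Gamma)$ define $Q_\eta h$ by requiring that the second component of $P_\eta(0,h)$ is $h-Q_\eta h$. Then $Q_\eta$ is symmetric, $0\le Q_\eta\le1$, and
\begin{equation}\label{eq:Q}
\la(1-Q_\eta)h,h\ra=\|P_\eta(0,h)\|^2 .
\end{equation}
An impulse $h$ applied to the structure changes its velocity by only $(1-Q_\eta)h$, because the fluid has to be accelerated too. The next lemma shows that $Q_\eta$ gains almost one derivative, although $\cO_\eta$ need not be Lipschitz.

\begin{lemma}\label{lem:Q}
For $\eta\in\cK$ and $h\in L^2(\Gamma)$ we have $\|Q_\eta h\|_{W^{1,7/4}(\Gamma)}\lesssim\|h\|$.
\end{lemma}

\begin{proof}
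By Lemma \ref{lem:dense}(b) and weak lower semicontinuity we may assume that $\eta$ and $h$ are smooth. Let $q$ be the smooth harmonic function in $\cO_\eta$ with the Robin condition
\[
\partial_{\bn_\eta}q\dd S=J_\eta\,(h-J_\eta\,q\circ\bphi_\eta)\dd y
\]
on the moving boundary, and with zero Neumann data on the bottom. Here $\bn_\eta$ and $\mathrm dS$ are the outer normal and the surface measure. The pair $(\nx q,h-J_\eta\,q\circ\bphi_\eta)$ belongs to $H_\eta$. Its difference from $(0,h)$ is orthogonal to $H_\eta$ by \eqref{eq:H}. Hence it equals $P_\eta(0,h)$, and
\begin{equation}\label{eq:rob}
Q_\eta h=J_\eta\,q\circ\bphi_\eta,\qquad \|\nx q\|_{L^2(\cO_\eta)}^2+\|h-Q_\eta h\|^2\le\|h\|^2 .
\end{equation}
Let $X=\chi(s)\bn(y)$. This is a smooth field on $\overline D$ which does not depend on $\eta$. Integrate the identity
\[
\Div\big(|\nx q|^2X-2(X\cdot\nx q)\nx q\big)=|\nx q|^2\Div X-2\,\nx X:\nx q\otimes\nx q
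\]
over $\cO_\eta$. On the moving boundary $X\cdot\bn_\eta\dd S=J_\eta\dd y$. With $G=(\nx q)\circ\bphi_\eta$ we obtain
\[
\int_\Gamma|G|^2J_\eta\dd y\le2\int_\Gamma|G|\,|h-Q_\eta h|\,J_\eta\dd y+C\|\nx q\|^2_{L^2(\cO_\eta)} .
\]
Thus $\|G\|\lesssim\|h\|$. By \eqref{eq:rob}, $|\nabla Q_\eta h|\lesssim(1+|\nabla\eta|)(|G|+|Q_\eta h|)$. Since $\nabla\eta$ is bounded in $L^{14}$ and $\frac1{14}+\frac12=\frac47$, the claim follows.
\end{proof}

\section{Stochastic framework and the main results}

\subsection{Stratonovich-to-It\^o map}\label{sec:strat}
Let $\sigma_1,\dots,\sigma_m$ be smooth solenoidal fields on $\Gamma$. The operators $A_k=\sigma_k\cdot\nabla$ are skew-symmetric. We couple \eqref{eq:sto} with
\begin{equation}\label{eq:NS}
\partial_t\bu+(\bu\cdot\nx)\bu=\Delta_{\mathbf x}\bu-\nx p+\bff,\quad \Div\bu=0\quad\text{in }\cO_\eta,\qquad \bu\circ\bphi_\eta=v\bn,\quad v=\partial_t\eta .
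\end{equation}
The viscous term enters the weak formulation as $\int\nx\bu:\nx\bw$, as in \cite{BM,BMM}.

The It\^o form of the system comes from the following formal computation. When the system is tested with an element of $H_\eta$, the pressure drops out and the noise acts as the force $\sqrt{2\gamma}\sum_k(0,A_kv)\circ\mathrm dW_k$. The pair $U=(\bu,v)$ must stay in $H_\eta$, and $\eta$ has finite variation. So the martingale part of $U$ is $\sqrt{2\gamma}\sum_kP_\eta(0,A_kv)\dd W_k$, and the cross variation of $v$ and $W_k$ has the density $\sqrt{2\gamma}(1-Q_\eta)A_kv$. Therefore the right-hand side of \eqref{eq:sto} equals
\begin{equation}\label{eq:L}
\sqrt{2\gamma}\sum_kA_kv\dd W_k+\gamma L_\eta v\dd t,\qquad L_\eta=\sum_kA_k(1-\theta Q_\eta)A_k ,
\end{equation}
with $\theta=1$. We take \eqref{eq:L} as the definition of the noise term and allow any $\theta\in[0,1]$. The value $\theta=1$ gives the \emph{Stratonovich model}. It is the value for which the noise drops out of the energy balance, see \eqref{eq:galen}. The value $\theta=0$ gives the \emph{It\^o model}, whose correction is the one used in \cite{BMM}.

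By Lemma \ref{lem:Q} and the embedding $L^{7/4}(\Gamma)\subset H^{-1/7}$,
\begin{equation}\label{eq:AQA}
\|A_kQ_\eta A_k\phi\|_{H^{-1/7}}\lesssim\|A_kQ_\eta A_k\phi\|_{L^{7/4}}\lesssim\|\sigma_k\|_{L^\infty}^2\|\nabla\phi\| .
\end{equation}
So $\la v,L_\eta\phi\ra$ is defined for $v\in H^{3/7}$ and smooth $\phi$. By Lemma \ref{lem:dense}(b), the map $\eta\mapsto L_\eta\phi$ is continuous from $\cK$ to $H^{-1}$. Interpolation with \eqref{eq:AQA} shows that
\begin{equation}\label{eq:Lcont}
\eta\mapsto L_\eta\phi\ \text{ is continuous from }\cK\text{ to }H^{-3/7}.
\end{equation}

\subsection{The stochastic system}
The data are deterministic and satisfy
\begin{equation}\label{eq:data}
\eta_0\in H^2,\quad a'<\eta_0<b',\quad U_0\in H_{\eta_0},\quad (\bff,g)\in L^2(0,\infty;\mathfrak H).
\end{equation}
For $U=(\bu,v)$ and a time-dependent test pair $\Phi=(\bb,\phi)$ we abbreviate
\[
\cN(U,\Phi)=\int_{\cO_\eta}\big(\bu\cdot\partial_t\bb+\bu\otimes\bu:\nx\bb-\nx\bu:\nx\bb+\bff\cdot\bb\big)\dx+\int_\Gamma(v\,\partial_t\phi+g\,\phi)\dd y .
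\]

\begin{definition}\label{def:sol}
A \emph{weak martingale solution in $K$} consists of a stochastic basis, independent Brownian motions $W_1,\dots,W_m$, and adapted processes $\eta$ and $U=(\bu,v)$ such that the following holds almost surely. The function $\eta$ is continuous on $[0,\infty)\times\Gamma$ and $\eta(0)=\eta_0$. It is constant in time after
\[
\tau=\inf\{t\ge0:\ \eta(t,y)\in\{a',b'\}\text{ for some }y\}\in(0,\infty].
\]
Moreover:
\begin{itemize}
\item[(a)] On $[0,\tau)$ the process $U$ is weakly continuous in $\mathfrak H$, with $U(0)=U_0$, $U(t)\in H_{\eta(t)}$, $\eta(t)\in H^2$ and $v=\partial_t\eta$. For a.a.\ $t<\tau$ we have $\bu\in W^{1,2}(\cO_\eta)$, $\bu\circ\bphi_\eta=v\bn$, and $\bu=0$ on the bottom.
\item[(b)] With $E=\frac12\|U\|^2+\frac12\|\Delta\eta\|^2$, for all $t<\tau$,
\[
E(t)+\int_0^t\big(\|\nx\bu\|^2+\nu\|\nabla v\|^2\big)\dd s\le E(0)+\int_0^t\la(\bff,g),U\ra\dd s .
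\]
\item[(c)] If $\bw$ is smooth and solenoidal, with compact support in $\cO_{\eta(t)}$ for all $t\in[t_1,t_2]\subset[0,\tau)$, then $\la\bu,\bw\ra\big|_{t_1}^{t_2}=\int_{t_1}^{t_2}\cN(U,(\bw,0))\dd t$.
\item[(d)] For each $\phi\in C^\infty(\Gamma)$ and all $t<\tau$,
\begin{align*}
\la U,\Phi^\eta\phi\ra\Big|_0^t={}&\int_0^t\Big(\cN(U,\Phi^\eta\phi)-\la\Delta\eta,\Delta\phi\ra+\nu\la v,\Delta\phi\ra+\gamma\la v,L_\eta\phi\ra\Big)\dd s\\
&-\sqrt{2\gamma}\sum_k\int_0^t\la v,A_k\phi\ra\dd W_k .
\end{align*}
\end{itemize}
\end{definition}

Items (c) and (d) split the usual weak formulation into its interior part and the part that sees the structure. Note that $\phi^\eta-\phi$ is constant on $\Gamma$, so it is annihilated by $\Delta$ and $A_k$. On the event $\{\tau=\infty\}$ the solution is global and stays uniformly away from self-intersection.

From now on $R$ is a number with
\[
R^2\ge\|U_0\|^2+\|\Delta\eta_0\|^2+C_K^2\|(\bff,g)\|^2_{L^2(0,\infty;\mathfrak H)} .
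\]
By (b), Lemma \ref{lem:trace} and Young's inequality, almost surely
\begin{equation}\label{eq:en}
\|U(t)\|^2+\|\Delta\eta(t)\|^2+\int_0^t\|\nx\bu\|^2\dd s\le R^2\qquad\text{for all }t<\tau .
\end{equation}
Thus $\eta(t)\in\cK$, whatever $\gamma$, $\nu$ and $\sigma_k$ are. Taking $q=1$ in \eqref{eq:H} shows that $\Vol(\eta(t))=\Vol(\eta_0)$. The convective term in $\cN(U,\Phi^\eta\phi)$ is at most $\|\bu\|\|\bu\|_{L^4}\|\nx\mathscr F^\eta\phi\|_{L^4}$. Hence \eqref{eq:ext}, \eqref{eq:en} and Lemma \ref{lem:trace} give
\begin{equation}\label{eq:N}
|\cN(U,\Phi^\eta\phi)|\lesssim\|\phi\|_{C^1}\big(\|\nx\bu\|+\|\bff\|+\|g\|\big).
\end{equation}

\subsection{The main results}

\begin{theorem}\label{thm:ex}
Let $d\in\{2,3\}$, $\gamma,\nu\ge0$ and $\theta\in[0,1]$, and let the $\sigma_k$ be smooth and solenoidal. For all data satisfying \eqref{eq:data} there is a weak martingale solution in $K$.
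\end{theorem}

We next describe the noise for the half-line. Let $d=3$, and let $\psi_1,\dots,\psi_\ell$ be smooth functions with $\sum_i\nabla\psi_i\otimes\nabla\psi_i=\mathrm{Id}$. For the induced metric these are the three Cartesian coordinates. In general they are the components of a Nash embedding. On the flat torus we use $\psi_i=y_i$, $i=1,2$. For an integer $N\ge1$ put
\begin{equation}\label{eq:sigma}
\sigma_{2i-1}=\cos(N\psi_i)\nabla^\perp\psi_i,\qquad\sigma_{2i}=\sin(N\psi_i)\nabla^\perp\psi_i .
\end{equation}
These fields are solenoidal and satisfy $\sum_k\sigma_k\otimes\sigma_k=\mathrm{Id}$, so that $\sum_kA_k^2=\Delta$. We assume one of the following.
\begin{itemize}
\item[(N1)] $d=3$, $\theta\in[0,1]$, and the fields are given by \eqref{eq:sigma} with $N\ge\gamma^2$.
\item[(N2)] $d\in\{2,3\}$, $\theta=0$, and $\sum_k\sigma_k\otimes\sigma_k=\mathrm{Id}$.
\end{itemize}

The \emph{volume-preserving heat flow} of $\eta_0$ is
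\[
\zeta(r)=e^{r\Delta}\eta_0+\kappa(r),
\]
where the constant $\kappa(r)$ is chosen such that $\zeta(r)$ is admissible and $\Vol(\zeta(r))=\Vol(\eta_0)$. The constant is unique. By the implicit function theorem it exists and is continuous on a maximal interval $[0,r_*)$. Let $c_*$ be the constant with $\Vol(c_*)=\Vol(\eta_0)$. By \eqref{eq:vol},
\begin{equation}\label{eq:zeta}
\|\zeta(r)-c_*\|_{L^\infty}\le\osc e^{r\Delta}\eta_0\le\osc\eta_0 .
\end{equation}
If $r_*=\infty$, then $\zeta(r)\to c_*$, so all values of $\zeta$ lie in a compact subset of $(a,b)$. If $r_*<\infty$, then $\zeta$ leaves every compact subset of $(a,b)$, since otherwise it could be continued.

\begin{theorem}\label{thm:main}
Assume \eqref{eq:data} and \textup{(N1)} or \textup{(N2)}. Let $\gamma,\nu\ge0$, $\mu=\gamma+\nu$ and $\varepsilon>0$. There are $\mu_0,c,C>0$, depending only on the geometry, $K$, $R$ and $\varepsilon$, such that the following holds for $\mu\ge\mu_0$ and every weak martingale solution in $K$. There is an event of probability at least $1-Ce^{-c\mu^2/\gamma}$ \textup{(}equal to $1$ if $\gamma=0$\textup{)} on which
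\begin{equation}\label{eq:main}
\osc\big(\eta(t)-e^{t\Delta/\mu}\eta_0\big)\le\varepsilon\qquad\text{for all }t<\tau .
\end{equation}
On this event we have the following alternative.
\begin{itemize}
\item[(i)] Suppose $r_*=\infty$ and the values of $\zeta$ have distance greater than $\varepsilon$ from $\R\setminus K$. Then $\tau=\infty$,
\[
\sup_{t\ge0}\|\eta(t)-\zeta(t/\mu)\|_{L^\infty}\le\varepsilon,\qquad\text{and}\qquad\lim_{t\to\infty}\|\eta(t)-c_*\|_{L^\infty}=0 .
\]
\item[(ii)] Suppose $r_*<\infty$. Then $\tau<\mu r_*$, provided $\varepsilon$ is small in terms of $K$ and $\eta_0$.
\end{itemize}
\end{theorem}

Thus $r_*=\infty$ is necessary and sufficient for a strong noise of this form to keep the displacement in a compact admissible range forever. The condition involves neither the initial velocities nor the forces.

\begin{corollary}\label{cor:main}
We have $r_*=\infty$, so that \textup{(i)} applies for suitable $K$ and small $\varepsilon$, in each of the following cases.
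\begin{itemize}
\item[(a)] Plates, for every admissible $\eta_0\in H^2$. Here \textup{(i)} gives $\min\eta_0-\varepsilon\le\eta\le\max\eta_0+\varepsilon$ on $[0,\infty)\times\Gamma$.
\item[(b)] Spheres with the round metric, for every admissible $\eta_0\in H^2$. Here \textup{(i)} gives $\eta\ge\min\eta_0-\varepsilon$.
\item[(c)] Any shell, if $a<c_*-\osc\eta_0$ and $c_*+\osc\eta_0<b$. This includes initially undeformed shells.
\end{itemize}
\end{corollary}

For bounded time intervals no special choice of the fields is needed.

\begin{theorem}\label{thm:fin}
Let $d\in\{2,3\}$, $\nu\ge0$ and $\theta\in[0,1]$, and assume \eqref{eq:data}. Let $\sigma_1,\dots,\sigma_m$ be fixed smooth solenoidal fields which span every tangent space of $\Gamma$. For all $T,\varepsilon>0$ there are $\gamma_0,c,C>0$ such that, for $\gamma\ge\gamma_0$, every weak martingale solution in $K$ satisfies
\[
\PP\Big(\tau>T\ \text{ and }\ \sup_{t\le T}\|\eta(t)-\eta_0\|_{L^\infty}\le\varepsilon\Big)\ge1-Ce^{-c\gamma}.
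\]
\end{theorem}

Theorem \ref{thm:ex} is proved in Section \ref{sec:ex}. The remaining results are proved in Section \ref{sec:prob}, which does not depend on the construction.

\section{Stochastic compactness}\label{sec:ex}

\subsection{Approximation}
We use Galerkin spaces that move with the structure, so that the energy balance holds pathwise. Let $V_n=\operatorname{span}(e_0,\dots,e_n)$ with the $L^2$ norm, and let $\cK_n=\cK\cap V_n$. For $\eta\in V_n$ near $\cK_n$, the map $\Psi_\eta$ is a smooth diffeomorphism. Let
\[
\cJ_\eta\bz=\big((\det\nx\Psi_\eta)^{-1}\nx\Psi_\eta\,\bz\big)\circ\Psi_\eta^{-1}
\]
be the associated Piola transform. For a finite-dimensional space $Z_n$ of solenoidal fields in $C_c^\infty(\cO)$ define
\[
X_n(\eta)=\big\{\Phi^\eta\phi+(\cJ_\eta\bz,0):\ \phi\in\operatorname{span}(e_1,\dots,e_n),\ \bz\in Z_n\big\}\subset H_\eta .
\]

We choose $Z_n$ as follows. For $l\le n$ let $\cK_{n,l}$ be the compact set of those $\eta\in\cK_n$ for which $\supp\bw_l$ has distance at least $1/n$ from the complement of $\cO_\eta$. Consider the fields $\cJ_\eta^{-1}\bw_l$ for $\eta\in\cK_{n,l}$, together with their derivatives with respect to $\eta$ in unit directions. They form a compact subset of the $W^{3,2}(\cO)$-closure of the solenoidal fields in $C_c^\infty(\cO)$. On this set the $W^{3,2}$-orthogonal projection $\pi_n$ onto $Z_n$ is as close to the identity as we wish, if $Z_n$ is large. Since $W^{3,2}\subset C^1$, we can arrange that $\bw_l^n(\eta)=\cJ_\eta\pi_n\cJ_\eta^{-1}\bw_l$ satisfies
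\begin{equation}\label{eq:Zn}
\|\bw_l^n(\eta)-\bw_l\|_{C^1}+\|D_\eta\bw_l^n(\eta)\|_{V_n\to C^0}\le\tfrac1n\qquad(l\le n,\ \eta\in\cK_{n,l}).
\end{equation}

Let $P^n_\eta$ be the orthogonal projection onto $X_n(\eta)$, and define $Q^n_\eta$ from it as $Q_\eta$ was defined from $P_\eta$. By \eqref{eq:Zn} and Lemma \ref{lem:dense}(b), $P^n_{\eta_n}\to P_\eta$ strongly whenever $\cK_n\ni\eta_n\to\eta$. The same holds along subsequences. Since $\cK$ is compact, for each $j$,
\[
\rho_{n,j}:=\max_k\sup_{\eta\in\cK_n}\|(Q_\eta^n-Q_\eta)A_ke_j\|\longrightarrow0 .
\]
Put $\epsilon_n=\frac1n+\sum_j2^{-j}\min(1,\rho_{n,j})$. Then $\epsilon_n\to0$, and $\rho_{n,j}\epsilon_n^{-1/2}\to0$ for each $j$. The number $\epsilon_n$ will serve as an artificial damping.

Fixed bases of $\operatorname{span}(e_1,\dots,e_n)$ and $Z_n$ give a basis $\Phi_i(\eta)=(\bb_i,\phi_i)$ of $X_n(\eta)$ which depends smoothly on $\eta$. We look for $\eta\in V_n$ and $U=(\bu,v)=\sum_ic_i\Phi_i(\eta)$ such that $\mathrm d\eta=v\dd t$ and
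\begin{equation}\label{eq:gal}
\begin{aligned}
\mathrm d\la U,\Phi_i\ra={}&\Big(\cN(U,\Phi_i)-\la\Delta\eta,\Delta\phi_i\ra+(\nu+\epsilon_n)\la v,\Delta\phi_i\ra\Big)\dd t\\
&-\gamma\sum_k\la A_kv,(1-\theta Q^n_\eta)A_k\phi_i\ra\dd t+\sqrt{2\gamma}\sum_k\la A_kv,\phi_i\ra\dd W_k .
\end{aligned}
\end{equation}
Here $(\bff,g)$ is replaced by smooth approximations of no larger norm in $L^2(0,\infty;\mathfrak H)$. The initial value $\eta_0^n$ is the projection of $\eta_0$ onto $V_n$, and $U(0)=P^n_{\eta_0^n}U_0$. For large $n$ we have $a'<\eta_0^n<b'$. The initial values converge strongly and have energy at most $E(0)$.

Let $G(\eta)$ be the Gram matrix of the $\Phi_i$, and let $\mathsf p=Gc$, so that $\mathsf p_i=\la U,\Phi_i\ra$. In the variables $(\eta,\mathsf p)$, \eqref{eq:gal} is an It\^o equation with smooth coefficients, and it has a local solution. It\^o's formula for $\|U\|^2=\mathsf p\cdot G^{-1}\mathsf p$ gives
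\[
\tfrac12\mathrm d\|U\|^2=c\cdot\mathrm d\mathsf p-\tfrac12c\cdot\dot Gc\dd t+\gamma\sum_k\|P^n_\eta(0,A_kv)\|^2\dd t .
\]
By Reynolds' transport theorem and $\bu\circ\bphi_\eta=v\bn$,
\[
\tfrac12c\cdot\dot Gc=\sum_ic_i\la U,\partial_t\Phi_i\ra+\tfrac12\int_\Gamma v^3J_\eta\dd y,\qquad
\int_{\cO_\eta}\bu\otimes\bu:\nx\bu\dx=\tfrac12\int_\Gamma v^3J_\eta\dd y .
\]
Moreover $\la A_kv,v\ra=0$. Using \eqref{eq:Q} for $Q^n_\eta$, we arrive at
\begin{equation}\label{eq:galen}
\frac{\mathrm dE}{\mathrm dt}+\|\nx\bu\|^2+(\nu+\epsilon_n)\|\nabla v\|^2+\gamma(1-\theta)\sum_k\la Q_\eta^nA_kv,A_kv\ra=\la(\bff,g),U\ra .
\end{equation}
Hence the solution $(\eta_n,U_n)$ exists up to the first time $\tau_n$ at which $\eta_n$ takes one of the values $a',b'$. It satisfies \eqref{eq:en}, and also $\epsilon_n\int_0^{\tau_n}\|\nabla v_n\|^2\dd t\le R^2$. After $\tau_n$ we freeze $\eta_n$ and set $U_n=0$.

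We record two consequences of \eqref{eq:gal}. First, take the test pair $\Phi^{\eta_n}e_j$ with $j\le n$, and write
\[
M^n_j=-\sqrt{2\gamma}\sum_k\int_0^{\,\cdot}\la v_n,A_ke_j\ra\dd W_k .
\]
Then $(\eta_n,U_n)$ satisfies Definition \ref{def:sol}(d) for $\phi=e_j$, up to the additional drift
\begin{equation}\label{eq:err}
\epsilon_n\la v_n,\Delta e_j\ra+\gamma\theta\sum_k\la A_kv_n,(Q^n_{\eta_n}-Q_{\eta_n})A_ke_j\ra .
\end{equation}
Its norm in $L^2(0,\tau_n)$ is at most $C_j(\epsilon_n+\rho_{n,j}\epsilon_n^{-1/2})$, which tends to zero.

Second, the pair $(\bw^n_l(\eta_n),0)$ is a combination of the $\Phi_i$ with coefficients that are $C^1$ in time. Its second component vanishes, so it sees no noise. By the product rule and \eqref{eq:Zn}, $U_n$ satisfies Definition \ref{def:sol}(c) for $\bw=\bw_l$, up to an error $O(1/n)$, on bounded time intervals where $\eta_n\in\cK_{n,l}$.

\subsection{Tightness}
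The paths $\eta_n$ take values in $\cK$ and are uniformly Lipschitz in $L^2(\Gamma)$. So they lie in a compact subset of $C_{\rm loc}([0,\infty);\cK)$. The pairs $(U_n,\nx\bu_n)$ lie in a fixed ball of $L^2$ over $(0,\infty)$, which is compact and metrisable in the weak topology. The martingales $M_j^n$ have uniformly bounded integrands, so their laws are tight in $C_{\rm loc}[0,\infty)$.

Apply Skorokhod's theorem to $(\eta_n,U_n,\nx\bu_n,\tau_n,(M^n_j)_j,W)$, with $\tau_n\in[0,\infty]$. Along a subsequence and on a new probability space, copies of these variables converge almost surely. We keep the notation, and denote the limit by $(\eta,U,\nx\bu,\tau_\infty,(M_j)_j,W)$. The copies satisfy the same pathwise identities and bounds. The weak limit of $\nx\bu_n$ is the gradient of $\bu$ in $\cO_\eta$ and vanishes outside, as the notation indicates. Define $\tau$ from $\eta$ as in Definition \ref{def:sol}. Then $\tau\le\tau_\infty$.

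\subsection{Compactness}
Fix a sample point and $T<\tau_\infty$. We claim that
\begin{equation}\label{eq:strong}
U_n(t)\rightharpoonup U(t)\ \text{ for every }t\le T,\qquad U_n\to U\ \text{ in }L^2(0,T;\mathfrak H).
\end{equation}
The argument is in the spirit of \cite{RS}.

By \eqref{eq:N}, \eqref{eq:Lcont} and the bound for \eqref{eq:err}, the functions $\la U_n,\Phi^{\eta_n}e_j\ra-M^n_j$ are bounded in $W^{1,2}(0,T)$. Also $\Phi^{\eta_n}e_j\to\Phi^\eta e_j$ in $\mathfrak H$, uniformly in time. Hence $\la U_n,\Phi^{\eta_n}e_j\ra$ converges uniformly, and its limit equals $\la U,\Phi^\eta e_j\ra$ almost everywhere. In the same way, $\la\bu_n,\bw_l\ra$ converges uniformly on each compact time interval on which $\supp\bw_l\subset\cO_{\eta(t)}$.

For fixed $t$, every weak limit point of $U_n(t)$ lies in $H_{\eta(t)}$ by \eqref{eq:closed}. Its pairings with the family in Lemma \ref{lem:dense}(a) are prescribed, so the limit point is unique. This proves the first part of \eqref{eq:strong} for a suitable representative of $U$. The limiting pairings are continuous in time, so the same reasoning shows that $U$ is weakly continuous.

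For $\lambda>0$, the compactness in Lemma \ref{lem:trace} now gives
\[
\|U_n(t)-U(t)\|\,\mathbf 1_{\{\|\nx\bu_n(t)\|\le\lambda\}}\to0\qquad\text{for every }t\le T.
\]
The set of times with $\|\nx\bu_n(t)\|>\lambda$ has measure at most $R^2/\lambda^2$, and $\|U_n-U\|\le2R$. Dominated convergence, followed by $\lambda\to\infty$, proves the second part of \eqref{eq:strong}. Since $U_n=0$ after $\tau_n$, we even have $U_n\to U$ in $L^2_{\rm loc}([0,\infty);\mathfrak H)$.

\subsection{Identification of the limit}
By \eqref{eq:pull}, the fields $\bu_n\circ\Psi_{\eta_n}$ converge weakly in $L^2(0,T;W^{1,r}(\cO))$ to $\bu\circ\Psi_\eta$. So the boundary conditions pass to the limit, and Definition \ref{def:sol}(a) holds. Item (b) follows from \eqref{eq:galen} and weak lower semicontinuity.

By \eqref{eq:strong} and the bound in $L^2(0,T;L^4)$, we have $\bu_n\otimes\bu_n\to\bu\otimes\bu$ in $L^1(0,T;L^{4/3})$. Together with the continuity properties of $\mathscr F^\eta$, this allows us to pass to the limit in $\cN$. We also have $v_n\rightharpoonup v$ in $L^2(0,T;H^{3/7})$, while $L_{\eta_n}e_j\to L_\eta e_j$ in $C([0,T];H^{-3/7})$ by \eqref{eq:Lcont}. The remaining drift terms are linear. We obtain (c) for all $\bw_l$, and hence for all $\bw$. We also obtain (d) for $\phi=e_j$, with $M_j$ in place of the stochastic integral.

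To identify $M_j$, put $h_{jk}=-\sqrt{2\gamma}\la v,A_ke_j\ra$. The corresponding integrands at level $n$ are uniformly bounded and converge to $h_{jk}$ in $L^2_{\rm loc}[0,\infty)$. Therefore the martingale property of
\[
W_k,\qquad W_kW_{k'}-\delta_{kk'}t,\qquad M_j,\qquad M_j^2-\sum_k\int_0^th_{jk}^2\dd s,\qquad M_jW_k-\int_0^th_{jk}\dd s
\]
passes to the limit, for the augmented filtration generated by $(\eta,U,(M_j)_j,W)$. Thus $W$ is a Brownian motion, and $M_j-\sum_k\int h_{jk}\dd W_k$ has zero quadratic variation. This gives (d) for all $e_j$, and by density for all smooth $\phi$. Stopping at $\tau$ completes the proof of Theorem \ref{thm:ex}. \qed

\section{Convergence in probability}\label{sec:prob}

\subsection{The modes of the displacement}
Consider any weak martingale solution in $K$. For $j\ge1$ set
\[
\eta_j=\la\eta,e_j\ra,\qquad m_j=\la U,\Phi^\eta e_j\ra,\qquad M_j(t)=-\sqrt{2\gamma}\sum_k\int_0^{t\wedge\tau}\la v,A_ke_j\ra\dd W_k ,
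\]
and $\cN_j=\cN(U,\Phi^\eta e_j)$. On $[0,\tau)$, Definition \ref{def:sol}(d) reads
\begin{equation}\label{eq:mode}
\mathrm dm_j=\big(\cN_j-\lambda_j^2\eta_j-\nu\lambda_j\eta_j'+\gamma\la v,L_\eta e_j\ra\big)\dd t+\mathrm dM_j .
\end{equation}
Below, $C_j$ denotes deterministic constants that depend on $j$, the geometry, $K$, $R$ and $\|\sum_k|\sigma_k|^2\|_{L^\infty}$. They do not depend on $\gamma$, $\nu$, $N$ or time. By \eqref{eq:en}, \eqref{eq:N} and Lemma \ref{lem:trace},
\begin{equation}\label{eq:bounds}
\|m_j\|_{L^\infty(0,\tau)}+\|m_j\|_{L^2(0,\tau)}+\|\cN_j\|_{L^2(0,\tau)}+\|v\|_{L^2(0,\tau;H^{3/7})}\le C_j .
\end{equation}
In particular, the total quadratic variation of $M_j$ on $[0,\infty)$ is at most $C_j\gamma$. So $M_j(t)$ converges almost surely as $t\to\infty$, and the exponential martingale inequality gives
\begin{equation}\label{eq:exp}
\PP\Big(\sup_{t\ge0}|M_j(t)|>x\Big)\le2\exp\Big(-\frac{x^2}{2C_j\gamma}\Big).
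\end{equation}
It is essential that \eqref{eq:bounds} and \eqref{eq:exp} hold on the whole half-line. This comes from the viscosity of the fluid.

\subsection{The effective friction}
We need two properties of $L_\eta$, one for each of the two theorems.

\begin{lemma}\label{lem:high}
For the fields \eqref{eq:sigma}, $\eta\in\cK$ and smooth $\phi$,
\[
\|(L_\eta-\Delta)\phi\|_{H^{-3/7}}\lesssim N^{-1/3}\|\phi\|_{C^1}.
\]
\end{lemma}

\begin{proof}
We have $(L_\eta-\Delta)\phi=-\theta\sum_kA_kQ_\eta A_k\phi$. Each field satisfies $|\sigma_k|\le1$ and has the form $\sigma_k=N^{-1}\nabla^\perp\omega_k$ with $|\omega_k|\le1$. Hence $A_k\phi=-N^{-1}\Div(\omega_k\nabla^\perp\phi)$. For $h\in L^2(\Gamma)$, the symmetry of $Q_\eta$ and Lemma \ref{lem:Q} give
\[
|\la Q_\eta A_k\phi,h\ra|=N^{-1}|\la\omega_k\nabla^\perp\phi,\nabla Q_\eta h\ra|\lesssim N^{-1}\|\phi\|_{C^1}\|h\| .
\]
Since $\sigma_k$ is solenoidal, it follows that
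\[
\|A_kQ_\eta A_k\phi\|_{H^{-1}}\le\|Q_\eta A_k\phi\|\lesssim N^{-1}\|\phi\|_{C^1}.
\]
Interpolate between this bound and \eqref{eq:AQA}, using $\frac37=\frac13\cdot1+\frac23\cdot\frac17$.
\end{proof}

\begin{lemma}\label{lem:inj}
Suppose that the $\sigma_k$ span every tangent space. Let $\eta\in\cK$ and $v\in H^{3/7}$ satisfy $\la v,L_\eta e_j\ra=0$ for all $j\ge1$. Then $v$ is constant.
\end{lemma}

\begin{proof}
By density, $\la v,L_\eta\phi\ra=0$ for all smooth $\phi$. By \eqref{eq:AQA}, the distribution $\sum_kA_k^2v$ belongs to $H^{-1}$. The operator $\sum_kA_k^2$ is elliptic, so $v\in H^1$. We may then integrate by parts and let $\phi\to v$ in $H^1$. With \eqref{eq:Q} this gives
\[
0=\sum_k\la A_kv,(1-\theta Q_\eta)A_kv\ra\ge\sum_k\|P_\eta(0,A_kv)\|^2 .
\]
Thus $(0,A_kv)$ is orthogonal to $\Phi^\eta\phi$ for every $\phi$. Since $A_kv$ has mean zero, $\la A_kv,\phi\ra=\la A_kv,\phi^\eta\ra=0$. Hence $A_kv=0$ for all $k$, and $\nabla v=0$.
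\end{proof}

\subsection{No contact on the half-line}
\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume $\mu\ge1$. For $j\ge1$ define the shifted mode
\[
z_j=\eta_j+\frac{m_j}{\mu\lambda_j}.
\]
In \eqref{eq:mode} write $\gamma\la v,L_\eta e_j\ra=-\gamma\lambda_j\eta_j'+\gamma\la v,(L_\eta-\Delta)e_j\ra$. The terms containing $\eta_j'$ cancel in $\mathrm dz_j$, and we find
\[
\mathrm dz_j=-\frac{\lambda_j}\mu z_j\dd t+\frac{B_j\dd t+\mathrm dM_j}{\mu\lambda_j},\qquad
B_j=\cN_j+\frac{\lambda_j}{\mu}m_j+\gamma\la v,(L_\eta-\Delta)e_j\ra .
\]
Under (N2) the last term of $B_j$ vanishes. Under (N1) we use Lemma \ref{lem:high} and $\gamma N^{-1/3}\le\gamma^{1/3}$. In both cases \eqref{eq:bounds} yields
\[
\|B_j\|_{L^2(0,\tau)}\le C_j\mu^{1/3}.
\]
Let $\alpha=\lambda_j/\mu$. Variation of constants and an integration by parts in the martingale term give, for $t<\tau$,
\begin{equation}\label{eq:duh}
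z_j(t)-e^{-\alpha t}z_j(0)=\frac1{\mu\lambda_j}\Big(\int_0^te^{-\alpha(t-s)}B_j\dd s+M_j(t)-\alpha\int_0^te^{-\alpha(t-s)}M_j\dd s\Big).
\end{equation}
The first integral is at most $(2\alpha)^{-1/2}\|B_j\|_{L^2}\le C_j\mu^{5/6}$ in modulus. The other two terms together are at most $2\sup|M_j|$. Also $|z_j-\eta_j|\le C_j/\mu$. Consequently
\begin{equation}\label{eq:modeest}
\sup_{t<\tau}\big|\eta_j(t)-e^{-\lambda_jt/\mu}\eta_j(0)\big|\le C_j\Big(\mu^{-1/6}+\frac1\mu\sup_{t\ge0}|M_j(t)|\Big).
\end{equation}

Let $\omega(t)=\eta(t)-e^{t\Delta/\mu}\eta_0$. We have $\|\Delta\omega(t)\|\le2R$, and $H^2$ embeds compactly into $C(\Gamma)$. So there is $j_0=j_0(R,\varepsilon)$ such that the part of $\omega(t)$ in the modes $j>j_0$ is at most $\varepsilon/4$ in $L^\infty$. By \eqref{eq:modeest} we can choose $\delta>0$ and $\mu_0$ such that, for $\mu\ge\mu_0$, the modes $1\le j\le j_0$ contribute at most $\varepsilon/4$ on the event
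\[
\Big\{\sup_{t\ge0}|M_j(t)|\le\delta\mu\ \text{ for }1\le j\le j_0\Big\}.
\]
The constant mode does not affect the oscillation, so \eqref{eq:main} holds on this event. By \eqref{eq:exp}, its complement has probability at most $2j_0e^{-c\mu^2/\gamma}$. If $\gamma=0$, then $M_j=0$.

From now on we work on this event. Both $\eta(t)$ and $\zeta(t/\mu)$ have the volume $\Vol(\eta_0)$. Therefore \eqref{eq:main} and \eqref{eq:vol} give
\begin{equation}\label{eq:close}
\|\eta(t)-\zeta(t/\mu)\|_{L^\infty}\le\varepsilon\qquad\text{for }t<\min(\tau,\mu r_*).
\end{equation}
In case (ii), there is $r_0<r_*$ such that $\zeta(r_0)$ takes a value outside $K$. If $\varepsilon$ is smaller than the distance of this value from $K$, then \eqref{eq:close} forces $\tau\le\mu r_0$.

In case (i), suppose $\tau<\infty$. By continuity, \eqref{eq:close} holds at $t=\tau$. Then $\eta(\tau)$ takes neither of the values $a',b'$, which is a contradiction. Hence $\tau=\infty$.

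It remains to prove convergence in case (i). Since $B_j\in L^2(0,\infty)$ and $M_j(t)$ converges, \eqref{eq:duh} shows that $z_j(t)\to0$. Now $\eta_j-z_j\in L^2(0,\infty)$ by \eqref{eq:bounds}, and $\eta_j$ is Lipschitz by \eqref{eq:en}. If $|\eta_j|$ stayed away from zero along a sequence of times tending to infinity, then $|\eta_j-z_j|$ would do so on infinitely many disjoint intervals of fixed length. This is impossible, so $\eta_j(t)\to0$ for all $j\ge1$. Since $\cK$ is compact, $\osc\eta(t)\to0$, and \eqref{eq:vol} gives $\eta(t)\to c_*$ uniformly.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
(a) Here $J=1$. The heat flow preserves the mean, so $\kappa=0$. The maximum principle gives $\min\eta_0\le\zeta\le\max\eta_0$.

(b) Here $J=(1+s/\varrho)^{d-1}$, so $\Vol(\eta)$ is the integral of a convex increasing function of $\eta$. The function $e^{r\Delta}\eta_0$ is at least $\min\eta_0$. By Jensen's inequality its volume is at most $\Vol(\eta_0)$. Since $b=\infty$, the constant $\kappa(r)$ exists for all $r$ and is non-negative.

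(c) By \eqref{eq:zeta}, the values of $\zeta$ stay in a compact subset of $(a,b)$.
\end{proof}

\begin{remark}
Alternative (ii) does occur. Consider a sphere with a finite upper bound $b$. Let $\eta_0$ be smooth and non-constant, and equal to its maximum on an open set. Differentiating the volume constraint gives
\[
\kappa'(0)\int_\Gamma J_{\eta_0}\dd y=\int_\Gamma J'(\eta_0)|\nabla\eta_0|^2\dd y>0 .
\]
On the open set we have $\partial_r\zeta(0)=\kappa'(0)$, so the maximum of $\zeta$ increases at first. Hence $r_*<\infty$ if $b$ is only slightly larger than $\max\eta_0$.
\end{remark}

\subsection{No contact on bounded intervals}
\begin{proof}[Proof of Theorem \ref{thm:fin}]
We may assume that $\varepsilon$ is smaller than the distance of $\eta_0(\Gamma)$ from $\R\setminus K$. Let $\mathscr P$ be the set of paths $\xi\in C([0,T];\cK)$ with constant volume and
\[
\|\partial_t\xi\|_{L^\infty(0,T;L^2)}+\|\partial_t\xi\|_{L^2(0,T;H^{3/7})}\le C_0 .
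\]
By \eqref{eq:en} and \eqref{eq:bounds}, we can fix $C_0$ such that $\eta|_{[0,T]}\in\mathscr P$ almost surely, for every solution and every $\gamma$. The set $\mathscr P$ is compact in the uniform topology, by the Arzel\`a--Ascoli theorem. Define
\[
I_j(\xi)=\sup_{t\le T}\Big|\int_0^t\la\partial_s\xi,L_{\xi(s)}e_j\ra\dd s\Big| .
\]
If $\xi_n\to\xi$ in $\mathscr P$, then $\partial_t\xi_n\rightharpoonup\partial_t\xi$ in $L^2(0,T;H^{3/7})$. By \eqref{eq:Lcont} the integrals converge for each $t$, so $I_j$ is lower semicontinuous.

Suppose that $I_j(\xi)=0$ for all $j\ge1$. By Lemma \ref{lem:inj}, $\partial_t\xi(t)$ is constant on $\Gamma$ for almost every $t$. Since the volume is constant, $\partial_t\xi=0$. It follows that the open sets $\{I_j>\delta\}$, with $j\ge1$ and $\delta>0$, cover the compact set
\[
\Big\{\xi\in\mathscr P:\ \sup_{t\le T}\|\xi(t)-\xi(0)\|_{L^\infty}\ge\varepsilon\Big\}.
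\]
Hence there are $j_0$ and $\delta>0$, independent of $\gamma$, such that for $\xi\in\mathscr P$
\[
\max_{1\le j\le j_0}I_j(\xi)\le\delta\qquad\Longrightarrow\qquad\sup_{t\le T}\|\xi(t)-\xi(0)\|_{L^\infty}<\varepsilon .
\]

On the other hand, integrating \eqref{eq:mode} and using \eqref{eq:bounds} gives
\[
\gamma I_j(\eta)\le C_j(1+T+\nu)+\sup_{t\ge0}|M_j(t)| .
\]
For large $\gamma$ we therefore have $I_j(\eta)\le\delta$ unless $\sup|M_j|>\delta\gamma/2$. By \eqref{eq:exp}, this happens for some $j\le j_0$ with probability at most $2j_0e^{-c\gamma}$. Outside this event, $\eta$ stays within $\varepsilon$ of $\eta_0$ on $[0,T]$, and in particular $\tau>T$.
\end{proof}

\end{document}
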